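\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorA}{Corollary A1}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\x}{\times}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\WW}{\widehat W}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\KK}{\mathcal{K}}
\numberwithin{equation}{section}

\begin{document}
\title{Leafwise intersection points of almost every period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
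Let $H$ be any smooth proper function, bounded from below, on the completion of a Liouville domain $W$. We show that for almost every $\tau$, every compactly supported Hamiltonian diffeomorphism has a leafwise intersection point of period $\tau$ on some level of $H$, and at least $\dim\Ho_*(W;\Q)$ such points if they are nondegenerate. No contact type or growth condition is imposed, and examples show that ``almost every'' is optimal. For the Reeb flow every period occurs, which removes the hypotheses on nondegeneracy, the Chern class and the Euler characteristic from a theorem of Kang. In that case we also bound the integral of the energy of these points sharply by the Hofer norm.
\end{abstract}

\maketitle

\section{Main results}

Throughout, $(W,d\lambda)$ is a connected Liouville domain with boundary $V$ and contact form $\alpha=\lambda|_V$, and $(\WW,\widehat\omega=d\widehat\lambda)$ is its completion. The Liouville flow embeds $V\x(0,\infty)$ into $\WW$, and there $\widehat\lambda=r\alpha$. We write $\Spec(V,\alpha)\subset(0,\infty)$ for the set of periods of closed Reeb orbits and put
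$$
b(W):=\dim \Ho_*(W;\Q)\geq1.
$$
A perturbation $F\in C_c^\infty(S^1\x\WW)$ has a time one map $\phi_F$ and a Hofer norm $\|F\|=\int_0^1(\max F_t-\min F_t)\,dt$.

Let $H:\WW\to\R$ be {\em exhausting}, that is, smooth, proper and bounded from below. Its Hamiltonian flow $\varphi_H^t$ parametrizes the characteristic foliations of the regular levels of $H$. A {\em leafwise intersection point of $F$ with period $\tau\in\R$} is a solution of
$$
\phi_F(\varphi_H^\tau(x))=x.
$$
Its {\em energy} is $H(x)$, and it is {\em nondegenerate} if it is so as a fixed point of $\phi_F\circ\varphi^\tau_H$. We speak of the {\em Reeb case} if $H=r$ on $V\x[1,\infty)$ and $H\leq1$ on $W$. See \cite{AF,GG15} for the background of the problem.

In the Reeb case Kang \cite[Theorem A]{Kan} proved that a perturbation displacing $V$ has leafwise intersection points of all periods, provided that $\alpha$ is nondegenerate, $c_1(W)|_{\pi_2(W)}=0$, and $\chi(W,\p W)$ is odd. Our main theorem applies to every $W$, every exhausting $H$ and every $F$. For $c\in\R$ let
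$$
N_c:=\{\tau\neq0\mid H\text{ has no contractible $\tau$-periodic orbit in }\{H\geq c\}\},
$$
where a critical point counts as an orbit of every period.

\begin{ThmA}
Let $W$ be a Liouville domain and let $H$ be an exhausting function on $\WW$.
\begin{itemize}
\item[(i)] Suppose that $F$ is supported in $S^1\x\{H\leq c\}$ and that every neighborhood of $\tau\in\R$ meets $N_c$ in a set of positive measure. Then $F$ has a leafwise intersection point with period $\tau$ in $\{H\leq c\}$. If all such points are nondegenerate, there are at least $b(W)$ of them.
\item[(ii)] There is a set $Z_H\subset\R$ of measure zero such that every $F\in C^\infty_c(S^1\x\WW)$ has a leafwise intersection point with period $\tau$ for every $\tau\notin Z_H$. If all such points are nondegenerate, there are at least $b(W)$ of them.
\end{itemize}
\end{ThmA}

The substance is in (i), since a period lying in no $N_c$ is realized by closed orbits outside the support of $F$. When $\chi(W)\neq0$, the existence of one point in (i) also follows from the Lefschetz theorem, but the count does not. The count is attained for $H=\sum_i(p_i^2+\cos2\pi q_i)$ on $T^*T^k$ with $c>k$, $F=0$ and small $\tau>0$.

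The earlier Arnold type estimates for a prescribed period that we know of, such as \cite{Gol,Vit,AS}, impose a boundary or growth condition on $H$. For a prescribed energy, leafwise intersection points need not exist without a contact type condition, even for $C^0$-small $F$, see \cite{GG15}.

In the Reeb case $N_c$ has full measure for $c\geq 1$, and we obtain Kang's conclusion without any of his three hypotheses. Let $\mathfrak f$ be the maximum of $r$ on the support of $F$.

\begin{CorA}
Let $W$ be any Liouville domain and suppose that $\phi_F(V)\cap V=\emptyset$. In the Reeb case, for every $\tau\in\R$ there is a leafwise intersection point of $F$ with period $\tau$ in $V\x(1,\mathfrak f]$. If all such points are nondegenerate, there are at least $b(W)$ of them.
\end{CorA}

This special case can also be reached by combining Kang's argument with the Smith inequality of Seidel \cite{Sei} and Shelukhin--Zhao \cite{SZ}, which \c{C}ineli, Ginzburg and G\"urel \cite{CGG} use to bound filtered symplectic homology from below. That route rests on the maximum principle and is not available for a general $H$. In fact, for a general $H$ some periods can be missing, and measure zero is the best that can be said about their size.

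\begin{ThmB}
On $\WW=T^*S^1\x\C$ there are $F\in C_c^\infty(S^1\x\WW)$ and $\delta>0$ with the following property. For every compact set $Z\subset[1,1+\delta]$ of measure zero there is an exhausting function $H$ for which $F$ has no leafwise intersection point, of any energy, with period in $Z$.
\end{ThmB}

Our last result concerns the energy in Corollary A1. Let $\rho_F(\tau)$ be the smallest $r$ such that $V\x\{r\}$ carries a leafwise intersection point of $F$ with period $\tau$. This is a lower semicontinuous function with values in $(1,\mathfrak f]$. It also satisfies a bound that does not involve the support of $F$.

\begin{ThmC}
In the situation of Corollary A1, let $0<a<b$ lie outside $\Spec(V,\alpha)$, and suppose that the natural map $\SH^{(-\infty,a)}(W)\to\SH^{(-\infty,b)}(W)$ is nonzero over some field. Then
$$
\int_a^b\rho_F(\tau)\,d\tau\leq\|F\|\qquad\text{and}\qquad\int_a^b\rho_F(-\tau)\,d\tau\leq\|F\|.
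$$
In particular $\int_J\rho_F\,d\tau\leq\|F\|$ for every component $J$ of $\R\setminus(\{0\}\cup\pm\Spec(V,\alpha))$.
\end{ThmC}

If we retain only $\rho_F>1$, we get $b-a<\|F\|$, which is the estimate behind the vanishing result \cite[Corollary A1]{Kan}. The right hand side cannot be replaced by $C\|F\|$ with $C<1$, because the ball of capacity one in $\C^n$ has displacement energy one and $J=(0,1)$ is a component.

The proof of Theorem A truncates $H$ at a high level and passes to a direct limit, in the spirit of Groman \cite{Gro}. The truncation creates periodic orbits whose actions are not under control. The key step, Lemma \ref{lem:die}, shows that their contribution dies in the limit, and does so uniformly enough for $S^1$-localization to survive. It is a homological variant of Struwe's monotonicity argument \cite{Str}, with the period in place of the energy, and the same idea underlies Theorem C. The splitting of Floer homology in short action windows is taken from Ginzburg--G\"urel \cite{GG09} and Hein \cite{Hei}, who builds on a lemma of Usher \cite{Ush}. Localization in equivariant Floer theory was developed by Albers--Cieliebak--Frauenfelder \cite{ACF} and Zhao \cite{Zha}.

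\section{Proof of the results}

\subsection{Convention and notations}
\begin{itemize}
\item We set $i_{X_K}\widehat\omega=-dK$, so that $X_r$ is the Reeb vector field. The action of a loop $v$ is $\int v^*\widehat\lambda-\int_0^1K(t,v)\,dt$.
\item An {\em orbit} of $K$ is a contractible $1$-periodic orbit of $X_K$, and $\Sigma(K)$ is the set of actions of orbits. If all nonconstant orbits lie in a compact set and the constant ones have bounded action, as will always be the case, then $\Sigma(K)$ has measure zero. For the Hamiltonians below it is also compact. Likewise $\Spec(V,\alpha)$ is closed and has measure zero. These are the usual consequences of Sard's theorem, cf.\ \cite{Sch}.
\item Lebesgue measure on $\R$ is denoted by $|\cdot|$.
\item Coefficients are rational, except in Theorem C. We regard Floer homology as an ungraded vector space. Since $\widehat\omega$ is exact, no condition on $c_1$ is then needed.
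\item A linear map is {\em Fredholm} if its kernel and cokernel are finite dimensional. If $g\circ f$ and $h\circ g$ are isomorphisms, resp.\ Fredholm, then so are $f,g,h$. If a Fredholm map intertwines two endomorphisms and one of them is Fredholm, then so is the other, and their indices agree.
\end{itemize}

\subsection{Filtered Floer homology and a splitting}

Call $K\in C^\infty(S^1\x\WW)$ {\em flat} if it is constant outside a compact set. A pair $(K,I)$, with $I=(a,b)$ a bounded interval, is {\em regular} if $a,b\notin\Sigma(K)$. For given $K$ and $I$, the pair $(K+\delta,I)$ is regular for almost every constant $\delta$.

A regular pair has a Floer homology $\HF^I(K)$. It is computed from a small nondegenerate perturbation of $K$ that is linear in $r$, with small positive slope, at infinity. If $K$ is autonomous there is also the equivariant Floer homology $\HF^{S^1,I}(K)$, a direct limit over $N$ of the homologies of Floer complexes parametrized by $S^{2N+1}$. We let $E^I(K)$ stand for either group; in the equivariant case all Hamiltonians are understood to be autonomous. We use the following standard properties, see \cite{Vit}, \cite{BO13,BO17} and \cite[Section 2]{GG20}.
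\begin{itemize}
\item[(F1)] For $K\leq K'$ there are continuation maps $E^I(K)\to E^I(K')$, compatible with composition. A $C^2$-small change of $K$, constant outside a fixed compact set, does not change $E^I(K)$, and if it is monotone the continuation map is an isomorphism. For a constant $s\geq0$ we have $E^I(K+s)=E^{I+s}(K)$, and the continuation map from $K$ to $K+s$ is the natural map $E^I(K)\to E^{I+s}(K)$. It vanishes if $s>|I|$.
\item[(F2)] For $a<a'<a''$ there is an exact triangle
$$
E^{(a,a')}(K)\to E^{(a,a'')}(K)\to E^{(a',a'')}(K)\to E^{(a,a')}(K),
$$
natural under continuation. Moreover $E^I(K)=0$ if $I\cap\Sigma(K)=\emptyset$.
\item[(F3)] For autonomous $K$ there is the exact Gysin triangle
$$
\HF^I(K)\to\HF^{S^1,I}(K)\xrightarrow{\;D\;}\HF^{S^1,I}(K)\to\HF^I(K),
$$
natural under continuation. As $\HF^I(K)$ is finite dimensional, $D$ is Fredholm.
\item[(F4)] If $K$ is autonomous and $C^2$-close to a constant, then
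$$
\HF^{S^1,(a,b)}(K)\cong\Ho_*(\{-K<b\},\{-K<a\})\otimes\Ho_*(\C P^\infty),
$$
and $D$ is the cap product with the generator of $\Ho^2(\C P^\infty)$.
\end{itemize}

The following is the only form of localization that we need.

\begin{Lemma}\label{lem:finite}
Let $K$ be flat and autonomous and let $(K,I)$ be regular. If no constant orbit has action in $I$, then $\HF^{S^1,I}(K)$ is finite dimensional.
\end{Lemma}

\begin{proof}
Suppose first that the orbits with action in $I$ are transversally nondegenerate, i.e.\ $\ker(d\phi_K-\mathrm{id})$ is spanned by $X_K$. They form finitely many circles. A circle of $k$-fold covered orbits contributes to the action spectral sequence the homology of $B(\Z/k)$ with possibly twisted rational coefficients, which has dimension at most one; see \cite[Sections 2.3 and 2.5]{GG20}. This proves the lemma in that case.

By (F1) it remains to achieve transversal nondegeneracy by a small autonomous perturbation. This is classical, cf.\ \cite{Rob}, and we recall the argument. The orbits with action in $I$ form a compact set of nonconstant loops. So their covering multiplicities are bounded, uniformly under small perturbations. Assume by descending induction that those of multiplicity greater than $k$ are transversally nondegenerate. This is an open condition, and it implies that those of multiplicity $k$ form a compact set. The latter cover embedded $1$-periodic orbits of $K/k$. Along an embedded loop $v$, the differential of an autonomous perturbation can be any covector field annihilating $\dot v$. Hence the Sard--Smale theorem makes these embedded orbits transversally nondegenerate, and so finite in number. Finally we perturb the Hessian of $K$ along each of them so that the return map in the energy level has no root of unity as an eigenvalue and the period has nonzero derivative with respect to the energy. Their $k$-fold covers are then transversally nondegenerate.
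\end{proof}

Now let $H$ be exhausting and put $C=\{c\leq H\leq c+3\}$. Let $P\subset(0,\infty)$ be a compact interval such that $pH$ has no orbit in $C$ for any $p\in P$. Let $\KK$ be the convex set of flat Hamiltonians $K$ with $X_K=pX_H$ on $C$ for some constant $p\in P$. An orbit of $K\in\KK$ lies either in $\{H<c\}$ or in $\{H>c+3\}$, and we call it {\em inner} or {\em outer} accordingly. The next lemma is essentially in \cite[Section 3]{Hei}. We include the proof because we need one constant for all of $\KK$ and for both theories.

\begin{Lemma}\label{lem:split}
There is $\hbar>0$ such that for all regular $(K,I)$ with $K\in\KK$ and $|I|<\hbar$, the inner and the outer generators span complementary subcomplexes. The resulting splitting
$$
E^I(K)=E^I_\inn(K)\oplus E^I_\out(K)
$$
is respected by continuation maps within $\KK$ and by the triangles in {\rm(F2)}.
\end{Lemma}

\begin{proof}
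Fix a compatible almost complex structure $J$ and its metric, and put $C'=\{c+1\leq H\leq c+2\}$. There is $\eps>0$ such that
\begin{equation}\label{eq:defect}
\|\dot v-pX_H(v)\|_{L^2(v^{-1}(C))}\geq\eps
\end{equation}
for all $p\in P$ and all contractible loops $v$ meeting $C'$. Otherwise take $(p_k,v_k)$ for which the left hand side tends to zero. Since $dH(X_H)=0$, the variation of $H\circ v_k$ over $v_k^{-1}(C)$ tends to zero, so $v_k$ lies in $C$ for large $k$. By the Arzel\`a--Ascoli theorem a subsequence converges to an orbit of some $pH$ in $C$, a contradiction.

The differentials, the continuation maps and the maps relating different $N$ all count solutions $u:\R\x S^1\to\WW$ of equations
$$
\p_su+J_{s,t}(u)\big(\p_tu-X_{s,t}(u)\big)=0,
$$
coupled in the equivariant case to a path in a sphere. We use linear homotopies for continuation. For each $N$ we may take the perturbations so small that on $C$ the structure $J_{s,t}$ is as close as we like to $J$, and $X_{s,t}$ is as close as we like to $p(s)X_H$ for some $p(s)\in P$. We may also assume that solutions joining generators with action in $I$ have energy less than $2|I|$.

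Let $e(s)$ be the $L^2$-norm of $\p_su(s,\cdot)$ over $\{t\mid u(s,t)\in C\}$, and let $S$ be the set of $s$ for which $u(s,\cdot)$ meets $C'$. The energy of $u$ is at least $\frac12\int e^2ds$, and \eqref{eq:defect} gives $e\geq\eps/2$ on $S$. Choose a smooth function $\beta$ equal to $0$ on $\{H\leq c+1\}$ and to $1$ on $\{H\geq c+2\}$. If $u$ joins an inner and an outer generator, then
$$
1=\Big|\iint d\beta(\p_su)\,dt\,ds\Big|\leq\|d\beta\|_\infty\int_Se\,ds\leq\frac{2\|d\beta\|_\infty}{\eps}\int_\R e^2ds.
$$
So $u$ has energy at least $2\hbar$, where $\hbar:=\eps/(8\|d\beta\|_\infty)$. For $|I|<\hbar$ there is no such $u$.
\end{proof}

\begin{Lemma}\label{lem:deform}
Let $K_0\leq K_1$ be flat, let $(K_0,I)$ and $(K_1,I)$ be regular, and put $K_\sigma=(1-\sigma)K_0+\sigma K_1$ for $\sigma\in[0,1]$.
\begin{itemize}
\item[(a)] Suppose that $K_0,K_1\in\KK$ and $|I|<\hbar$. If no inner orbit of any $K_\sigma$ has action in $\p I$, then $E^I_\inn(K_0)\to E^I_\inn(K_1)$ is an isomorphism. The same holds with ``outer'' in place of ``inner''.
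\item[(b)] Suppose that $K_0,K_1$ are autonomous. If no constant orbit of any $K_\sigma$ has action in $\p I$, then $\HF^{S^1,I}(K_0)\to\HF^{S^1,I}(K_1)$ is Fredholm.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $T^I$ for the group in question. Call a map {\em good} if it is an isomorphism in case (a), and if it is Fredholm in case (b). By compactness there is $\eta\in(0,|I|)$ such that the orbits named in the hypothesis have action at distance more than $2\eta$ from $\p I=\{a,b\}$. In case (a) we also require $|I|+\eta<\hbar$.

Let $L=K_\sigma+\delta$ with $0\leq\delta\leq\eta$, and assume that $(L,I)$ and $(L+\eta,I)$ are regular. The groups $T^{(a,a+\eta)}(L)$ and $T^{(b,b+\eta)}(L)$ vanish in case (a), and are finite dimensional in case (b) by Lemma \ref{lem:finite}. So $T^I(L)\to T^I(L+\eta)$ is good by (F1) and (F2).

Choose a fine partition $0=\sigma_0<\dots<\sigma_k=1$ and small generic constants $0=\delta_0<\dots<\delta_k$, and put $L_i=K_{\sigma_i}+\delta_i$. Then all $(L_i,I)$ are regular, $L_i\leq L_{i+1}\leq L_i+\eta/2$, and $T^I(K_1)\to T^I(L_k)$ is an isomorphism. After decreasing $\eta$ slightly, all $(L_i+\eta,I)$ are regular as well. In
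$$
T^I(L_i)\to T^I(L_{i+1})\to T^I(L_i+\eta)\to T^I(L_{i+1}+\eta)
$$
both compositions of two consecutive maps are good. Hence the first map is good for every $i$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem A}

Adding a constant, we may assume $H\geq0$. For integers $n\geq c$ the set
$$
U_n:=\{p\in\R\mid pH\text{ has no orbit in }\{c\leq H\leq n\}\}
$$
is open, and $N_c=\bigcap_nU_n$. In particular $N_c$ is measurable. It is also invariant under $\tau\mapsto-\tau$.

\medskip\noindent{\bf Step 1: reductions.}
Let $Z_c$ be the set of points of $N_c$ which have a neighborhood meeting $N_c$ in measure zero. Then $Z_H:=\bigcup_{c\in\Z}Z_c$ has measure zero. Let $\tau\notin Z_H$. If $\tau$ lies in no $N_c$, then $\varphi_H^\tau$ has infinitely many fixed points outside the support of $F$. Otherwise $\tau\in N_c\setminus Z_c$ for all large integers $c$, and (i) applies. So (i) implies (ii).

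We shall deduce (i) from the following statement.

\medskip\noindent{\bf Claim.} {\em Let $F$ be supported in $S^1\x\{H\leq c\}$, and let $\tau>0$ satisfy
\begin{equation}\label{eq:density}
\tau\in N_c,\qquad |N_c\cap(\tau',\tau)|>0\quad\text{for all }\tau'<\tau.
\end{equation}
If the fixed points of $\phi_F\circ\varphi_H^\tau$ in $\{H\leq c\}$ are all nondegenerate (for instance if there are none), then their number is at least $b(W)$.}

\medskip
The map $\phi_F\circ\varphi_H^{-\tau}$ is conjugate by $\varphi_H^\tau$ to the inverse of $\phi_F^{-1}\circ\varphi_H^{\tau}$. So the Claim gives the same conclusion for the period $-\tau$. By the Lebesgue density theorem the conclusion therefore holds for almost every period in $N_c$, and such periods accumulate at any $\tau$ as in (i). Suppose that for this $\tau$ there are exactly $m\geq0$ fixed points in the compact set $\{H\leq c\}$, all nondegenerate. For nearby periods there are then at most $m$, all nondegenerate. Hence $m\geq b(W)\geq1$, which proves (i).

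We now prove the Claim. Note that $H$ has no critical point in $\{H\geq c\}$, as $N_c\neq\emptyset$.

\medskip\noindent{\bf Step 2: truncation.}
Reparametrize $F$ so that it vanishes for $t$ near $0\in S^1$, and put $\Phi_t=F_t\circ\varphi_H^{\tau(1-t)}$ for $t\in[0,1]$. Then $\Phi$ is smooth on $S^1\x\WW$ and vanishes on $\{H\geq c\}$, and the time one map of $\tau H+\Phi$ is $\phi_F\circ\varphi_H^\tau$. In Steps 2--4, $\Psi$ denotes either $\Phi$ or $0$, and $\Psi=0$ in the equivariant case. All orbits of $\tau H+\Psi$ lie in $\{H<c\}$, because $\tau\in N_c$.

Fix a smooth nonincreasing function $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For integers $n\geq c+3$ put
$$
H_n:=\int_0^H\chi(y-n)\,dy,\qquad K_n:=\tau H_n+\Psi.
$$
Then $0\leq H_n\leq H_{n+1}$, $H_n=H$ on $\{H\leq n\}$, and $H_n=\max H_n\geq n$ on $\{H\geq n+1\}$. Since $C$ is compact, we may take $P=[\tau_0,\tau]$ in the definition of $\KK$ for some $\tau_0<\tau$. Then $K_n\in\KK$, and the inner orbits of $K_n$ are exactly the orbits of $\tau H+\Psi$, with the same actions. A bounded interval is called {\em generic} if its endpoints avoid the null set $\bigcup_n\Sigma(K_n)$.

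\medskip\noindent{\bf Step 3: the outer summand dies.}

\begin{Lemma}\label{lem:die}
Let $I$ be generic with $|I|<\hbar$. For every $m$ there is $n>m$ such that the map $E^I_\out(K_m)\to E^I_\out(K_n)$ is zero.
\end{Lemma}

\begin{proof}
Choose $\tau'\in(\tau_0,\tau)$ so close to $\tau$ that, for $K':=\tau'H_m+\Psi$, the pair $(K',I)$ is regular and $E^I(K')\to E^I(K_m)$ is an isomorphism. By \eqref{eq:density} the number $\nu:=|N_c\cap(\tau',\tau)|$ is positive. Choose $n>m$ with $(n-1)\nu>2|I|$. The open set $U_n\cap(\tau',\tau)$ has measure at least $\nu$. So it contains intervals $[s_j,t_j]$ with
$$
s_1<t_1<s_2<\dots<s_l<t_l,\qquad\sum_{j=1}^l(t_j-s_j)>\nu/2.
$$
Put $s_{l+1}=\tau$. For a small $\delta>0$ define
$$
R_j:=\delta+\max H_{n-1}\cdot\sum_{i=j}^l(t_i-s_i),\qquad A_j:=s_jH_n+\Psi+R_j\qquad(1\leq j\leq l+1),
$$
$$
B_j:=s_jH_n+(t_j-s_j)H_{n-1}+\Psi+R_{j+1}\qquad(1\leq j\leq l).
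$$
These Hamiltonians belong to $\KK$ and satisfy
$$
K'\leq B_j\leq A_j,\qquad B_j\leq A_{j+1},\qquad A_{l+1}=K_n+\delta.
$$
We choose $\delta$ so that all of them are regular for $I$ and $E^I(K_n)\to E^I(A_{l+1})$ is an isomorphism.

The functions $A_j$ and $B_j$ coincide on $\{H\geq n\}$. On each level of $H$ in $\{c\leq H\leq n\}$, the Hamiltonian vector field of a convex combination of $A_j$ and $B_j$ is $pX_H$ for some $p\in[s_j,t_j]\subset U_n$, so it has no orbit there. Hence all these convex combinations have the same outer orbits, with the same actions. By Lemma \ref{lem:deform}(a),
\begin{equation}\label{eq:AB}
E^I_\out(B_j)\to E^I_\out(A_j)\quad\text{is an isomorphism.}
\end{equation}

We show by induction that $E^I_\out(K')\to E^I_\out(A_j)$ is zero. For $j=1$ this follows from (F1), because $A_1\geq K'+R_1$ and $R_1>(n-1)\nu/2>|I|$. If it holds for $j$, then $E^I_\out(K')\to E^I_\out(B_j)$ is zero by \eqref{eq:AB}. Since $B_j\leq A_{j+1}$, it holds for $j+1$. The case $j=l+1$ is the assertion of the lemma.
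\end{proof}

\noindent{\bf Step 4: passing to the limit.}
Call a direct system $(Y_n)$ of vector spaces, with limit $Y_\infty$, {\em stable} if $Y_n\to Y_\infty$ is onto for large $n$, and for every $m$ there is $n$ with
$$
\ker(Y_m\to Y_\infty)=\ker(Y_m\to Y_n).
$$
If two terms of an exact triangle of direct systems are stable, then so is the third. Indeed, the systems in which every term maps to zero in some later term form a Serre subcategory of the abelian category of direct systems. Stability says precisely that the map from $(Y_n)$ to the constant system $Y_\infty$ is an isomorphism in the quotient category. Direct limits are exact, so the five lemma applies.

Let $I$ be generic with $|I|<\hbar$. The maps $E^I_\inn(K_n)\to E^I_\inn(K_{n+1})$ are isomorphisms by Lemma \ref{lem:deform}(a). Together with Lemma \ref{lem:die}, this shows that $(E^I(K_n))_n$ is stable and that its limit is the inner summand. An arbitrary generic $I$ can be cut into finitely many generic intervals shorter than $\hbar$. Writing
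$$
E^I(\tau H+\Psi):=\varinjlim_nE^I(K_n),
$$
we obtain from (F2) the following statements for every generic $I$.
\begin{itemize}
\item[(L1)] The system $(E^I(K_n))_n$ is stable.
\item[(L2)] $E^I(\tau H+\Psi)=0$ if $I\cap\Sigma(\tau H+\Psi)=\emptyset$.
\item[(L3)] If the orbits of $\tau H+\Psi$ are nondegenerate, their number is at least $\dim\HF^I(\tau H+\Psi)$.
\end{itemize}

\noindent{\bf Step 5: the unperturbed Hamiltonian.}
Let $\Psi=0$, and let $I=(a,b)$ be a generic interval containing $[-\tau c,0]$. We prove that
\begin{equation}\label{eq:lower}
\dim\HF^I(\tau H)\geq b(W).
\end{equation}
Consider only $n>-a/\tau$, and put $Y_n=\HF^{S^1,I}(\tau H_n)$. For $n'\geq n$, a critical point of a convex combination of $\tau H_n$ and $\tau H_{n'}$ lies in $\{H<c\}$ or in $\{H>n\}$. Its action is in $[-\tau c,0]$ in the first case and at most $-\tau n<a$ in the second. By Lemma \ref{lem:deform}(b) the maps $Y_n\to Y_{n'}$ are Fredholm. Hence, by (L1), the map $Y_n\to Y_\infty$ is onto with finite dimensional kernel for large $n$. So $D$ has the same index on $Y_\infty$ as on $Y_n$.

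To compute this index write $K=\tau H_n$, and put $K^\sigma=\sigma K-(1-\sigma)a$ with $\sigma>0$ so small that $K^\sigma$ has only constant orbits and (F4) applies. The number $-a$ is a regular value of $K$. Choose a smooth function $\ell$ with $\ell'>0$ and
$$
\ell(y)\geq\max\{y,\ \sigma y-(1-\sigma)a\},
$$
with equality near the critical values of $K$. Put $L=\ell\circ K+\delta$ for a small generic $\delta>0$. Then $K\leq L$ and $K^\sigma\leq L$. Along both linear homotopies the critical points are those of $K$. Those in $\{H<c\}$ keep their action in $I$, and the others keep their action below $a$. By Lemma \ref{lem:deform}(b), $D$ has the same index for $K$, $L$ and $K^\sigma$.

By (F4) this index is $\dim\Ho_*(M,\p M)$, where $M=\{H\leq-a/\tau\}$. Since $-a/\tau>c$, the set $M$ is a compact oriented manifold with boundary and a deformation retract of $\WW$. By Poincar\'e--Lefschetz duality the index is $b(W)$. The direct limit of the Gysin triangles now gives
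$$
\dim\HF^I(\tau H)\geq\dim\ker(D:Y_\infty\to Y_\infty)\geq b(W).
$$

\noindent{\bf Step 6: the perturbed Hamiltonian.}
Let $s=\max|\Phi|$. Choose $I$ so that both $I$ and $I+2s$ contain $\Sigma(\tau H)\cup[-\tau c,0]$ and are generic for $\Psi=0$, and so that $I+s$ is generic for $\Psi=\Phi$. The inequalities $\tau H_n\leq\tau H_n+\Phi+s\leq\tau H_n+2s$ give, in the limit, a factorization
$$
\HF^I(\tau H)\to\HF^{I+s}(\tau H+\Phi)\to\HF^{I+2s}(\tau H)
$$
of the natural map. That map is an isomorphism by (L2) and the limit of the triangles (F2). By \eqref{eq:lower} the middle group has dimension at least $b(W)$. The orbits of $\tau H+\Phi$ start at distinct fixed points of $\phi_F\circ\varphi_H^\tau$ in $\{H<c\}$. Thus (L3) proves the Claim, and with it Theorem A.\hfill$\square$

\subsection{Proof of Corollary A1}

We first check that $\phi_F(W)\cap W=\emptyset$. Let $O$ be a component of $\WW\setminus W$. The connected set $\phi_F(\p O)$ misses $V$, so it either lies in $O$ or misses $\overline O$. In the second case $\overline O\subset\phi_F(O)$. This is impossible, because $\phi_F$ preserves volume and has compact support. Hence $\phi_F(V)\cap W=\emptyset$. The connected set $W$ therefore either lies in the interior of $\phi_F(W)$ or is disjoint from $\phi_F(W)$, and the volume again excludes the first possibility.

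It follows that $\mathfrak f>1$. Since $\varphi_H^\tau$ preserves $W$, it also follows that $W$ contains no leafwise intersection point. For $c=\mathfrak f$, the set $N_c$ contains the complement of the null set $\{0\}\cup\pm\Spec(V,\alpha)$. So Theorem A(i) applies to every $\tau\in\R$.\hfill$\square$

\subsection{Proof of Theorem B}

We use coordinates $(\theta,p,z)\in\R/\Z\x\R\x\C$ and put $\mu=\pi|z|^2$. The flow of $\mu$ rotates $z$ with period one. A function is called {\em invariant} if it is invariant under this rotation.

\medskip\noindent{\bf Step 1: a function on $S^1\x\C$ without critical points which is invariant at infinity.}
Let $q(z)=|z|^2/(1+|z|^2)$. Choose a compactly supported isotopy $\psi_s$ of $\C$ with $\psi_0=\mathrm{id}$ and $\psi_1(2)=0$. Choose $A>1$ with $A\,q\circ\psi_1\geq3$ on the closed unit disk. We join $q$ to $q-1$ by four paths of functions on $\C$:
\begin{itemize}
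\item[1)] the linear path from $q$ to $2-q$;
\item[2)] the linear path from $2-q$ to $2-6q$;
\item[3)] the linear path from $2-6q$ to $A\,q\circ\psi_1-1$;
\item[4)] the path $(1+s(A-1))\,q\circ\psi_s-1$, with $s$ running from $1$ to $0$.
\end{itemize}
Paths 1) and 3) are pointwise nondecreasing; for 3) note that $2-6q\leq-1$ when $|z|\geq1$. Each function in 2) and 4) has a single critical point, and the derivative along the path vanishes there. Concatenate these paths to a smooth path $g_\theta$, $\theta\in[0,1]$, which is stationary near its ends. Then $\p_\theta g_\theta(z)\geq0$ whenever $z$ is a critical point of $g_\theta$. Therefore
$$
g(\theta,z):=g_\theta(z)+\theta
$$
is a smooth function on $S^1\x\C$ without critical points. For some $R$ it has the form $a_0(\theta)+a_1(\theta)q(z)$ on $\{|z|\geq R\}$. So it is invariant there, and $g$ and all its derivatives are bounded.

\medskip\noindent{\bf Step 2: the period one.}
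Let $\bar g$ be the average of $g$ under rotation, so that $g-\bar g$ has compact support. Put $k(p)=\sqrt{1+p^2}-1$, and let $\beta\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. Define
$$
f:=\bar g+\kappa\,k(p),\qquad\tilde f:=f+\beta(p)(g-\bar g),
$$
with a constant $\kappa$ so large that $\p_p\tilde f\neq0$ for $|p|\geq1$. For $|p|\leq1$ we have $\tilde f=g+\kappa\,k(p)$. Hence $\tilde f$ has no critical point.

The vector field $X_{\tilde f}$ and its derivative are bounded. For small $\eps>0$, an $\eps$-periodic orbit $v$ of $X_{\tilde f}$ lifts to a loop in $\R^4$, and Wirtinger's inequality gives
$$
\|\dot v\|_{L^2}\leq\frac{\eps}{2\pi}\|\ddot v\|_{L^2}\leq\frac{\eps}{2\pi}\sup|dX_{\tilde f}|\,\|\dot v\|_{L^2}.
$$
This forces $v$ to be constant, which is impossible. We fix $\eps>0$ so small that $\varphi^\eps_{\tilde f}$ has no fixed point and
\begin{equation}\label{eq:eps}
2\eps\kappa<1,\qquad\eps^2\kappa\sup|\p^2_\theta\bar g|<1,\qquad\eps\Big(3+\sup_{|z|\geq R}|\p_\mu\bar g|\Big)\leq\frac13.
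\end{equation}

Put $H_0=\mu+\eps f$. Since $f$ is invariant, $\varphi^1_{H_0}=\varphi_f^\eps$. Since $\tilde f-f$ has compact support, $\varphi^\eps_{\tilde f}\circ\varphi_f^{-\eps}=\phi_F$ for some $F\in C_c^\infty(S^1\x\WW)$. Then $\phi_F\circ\varphi^1_{H_0}=\varphi^\eps_{\tilde f}$ has no fixed point.

Choose $\mu_0>\pi R^2$ such that $F$ is supported in $\{\mu<\mu_0\}$, and put $\mu_1=\mu_0+1$. On $\{\mu\geq\mu_0\}$ we regard $\bar g=g$ as a function of $(\theta,\mu)$. It has no critical point there, so there is $\eta\in(0,1)$ with
\begin{equation}\label{eq:eta}
\p_\theta\bar g\neq0\quad\text{wherever}\quad\mu_0\leq\mu\leq\mu_1\ \text{ and }\ |\p_\mu\bar g|\leq2\eta.
\end{equation}
Where $|p|$ is large, $\phi_F$ is the identity, and for $\tau\in[1,2]$ the map $\varphi_{H_0}^\tau$ changes $\theta$ by a nonzero amount of absolute value less than $1$. By compactness we can therefore fix $0<\delta\leq\min\{\frac13,\eps\eta\}$ such that
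\begin{equation}\label{eq:inside}
\phi_F\circ\varphi_{H_0}^\tau\text{ has no fixed point in }\{\mu\leq\mu_0\}\text{ for }\tau\in[1,1+\delta].
\end{equation}

\medskip\noindent{\bf Step 3: avoiding a null set of slopes.}
Let $Z\subset[1,1+\delta]$ be compact of measure zero. So is
$$
Z':=\{(\tau^{-1}-1)/\eps\mid\tau\in Z\}\subset[-\eta,\eta].
$$
We construct a smooth function $\gamma$ on $S^1\x[\mu_0,\infty)$, equal to $\bar g$ near $\mu=\mu_0$, such that
\begin{equation}\label{eq:gamma}
\eps|\p_\mu\gamma|\leq\tfrac13\qquad\text{and}\qquad(\p_\theta\gamma,\p_\mu\gamma)\notin\{0\}\x Z'\quad\text{everywhere.}
\end{equation}

There is a continuous function $w:\R\to(0,\infty]$ which equals $\infty$ on $Z'$, equals $1$ outside $(-2\eta,2\eta)$, and has $\int_{-2\eta}^{2\eta}w=4\eta$. To get it, sum a sequence of bump functions equal to $1$ on $Z'$, with supports shrinking to $Z'$ and with total integral less than $\eta$, and add a suitable positive continuous function. This is where $|Z'|=0$ is used. Let $\zeta$ be the inverse of the primitive of $w$ that is the identity outside $(-2\eta,2\eta)$. Then $\zeta$ is an increasing $C^1$ function with $\zeta'=1/(w\circ\zeta)$. Thus $\zeta'=0$ on $\zeta^{-1}(Z')\subset[-2\eta,2\eta]$.

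Put $u(\theta)=\bar g(\theta,\mu_1)$ and $v(\theta)=\p_\mu\bar g(\theta,\mu_1)$, and define
$$
\gamma_0:=\bar g\quad\text{for }\mu\leq\mu_1,\qquad\gamma_0:=u(\theta)+(\mu-\mu_1)\,\zeta(v(\theta))\quad\text{for }\mu\geq\mu_1.
$$
This function is continuous and piecewise $C^1$. For $\mu<\mu_1$ its gradient avoids $\{0\}\x Z'$ by \eqref{eq:eta}. If $\mu>\mu_1$ and $\p_\mu\gamma_0=\zeta(v)\in Z'$, then $|v|\leq2\eta$ and $\zeta'(v)=0$, so $\p_\theta\gamma_0=u'\neq0$. At $\mu=\mu_1$ the one-sided gradients are $(u',v)$ and $(u',\zeta(v))$. The segment joining them avoids $\{0\}\x Z'$, because $u'=0$ implies $|v|>2\eta$ and $\zeta(v)=v$.

So near every point the gradient of $\gamma_0$ takes values in a compact convex set disjoint from the closed set $\{0\}\x Z'$. Patching sufficiently fine local mollifications of $\gamma_0$ by a partition of unity, and keeping $\gamma_0$ near $\mu=\mu_0$, we get a smooth $\gamma$ with the second property in \eqref{eq:gamma}. The first follows from $|\zeta(v)|\leq\max\{|v|,2\}$ and \eqref{eq:eps}.

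\medskip\noindent{\bf Step 4: the function $H$.}
By \eqref{eq:eps} there is a smooth function $\hat\kappa:[\mu_0,\infty)\to(0,\kappa]$, equal to $\kappa$ near $\mu_0$, with $\eps^2\hat\kappa(\mu)\max_\theta|\p_\theta^2\gamma(\theta,\mu)|\leq1$. Put
$$
H:=H_0\quad\text{for }\mu\leq\mu_0,\qquad H:=\mu+\eps\gamma(\theta,\mu)+\eps\hat\kappa(\mu)k(p)\quad\text{for }\mu\geq\mu_0.
$$
This function is exhausting by \eqref{eq:gamma}, and its flow preserves $\mu$. Let $\tau\in Z$. In view of \eqref{eq:inside}, it remains to exclude a $\tau$-periodic orbit of $H$ in $\{\mu\geq\mu_0\}$.

Along such an orbit $\dot\theta=\eps\hat\kappa\,k'(p)$ and $\dot p=-\eps\,\p_\theta\gamma$. Since $|k'|<1$ and $\tau\eps\kappa<1$, the function $\dot\theta$ has mean zero. Using $|k''|\leq1$ and Wirtinger's inequality twice, we find
$$
\|\dot\theta\|_{L^2}\leq\frac{\tau}{2\pi}\,\eps\hat\kappa\,\|\dot p\|_{L^2}\leq\Big(\frac{\tau}{2\pi}\Big)^2\|\dot\theta\|_{L^2}.
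$$
Hence $\theta$ is constant, $p=0$ and $\p_\theta\gamma=0$. Since $k(0)=0$, the coordinate $z$ makes $\tau(1+\eps\,\p_\mu\gamma)$ turns. This number is an integer in $[\frac23,\frac{16}9]$, so it equals $1$. Thus $\p_\mu\gamma\in Z'$, which contradicts \eqref{eq:gamma}.\hfill$\square$

\subsection{Proof of Theorem C}

The map $\phi_F^{-1}$ is generated by a Hamiltonian $\bar F$ with $\|\bar F\|=\|F\|$, and $\rho_{\bar F}(\tau)=\rho_F(-\tau)$. So it suffices to treat positive periods.

As in \cite{AF,Kan}, reparametrize $F$ so that it vanishes for $t\in[0,\frac12]$, and choose $\varrho\geq0$ supported in $(0,\frac12)$ with $\int\varrho\,dt=1$. We consider Hamiltonians $G=\varrho K$ and $G=\varrho K+F$, where $K$ is autonomous and equals $\tau r$ at infinity for some {\em slope} $\tau\in[a,b]\setminus\Spec(V,\alpha)$. Their total Floer homology is $\SH^{(-\infty,\tau)}(W)$, compatibly with continuation maps; see \cite{Vit} and \cite[Section 2.2]{Kan}.

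Fix a class in $\SH^{(-\infty,a)}(W)$ with nonzero image in $\SH^{(-\infty,b)}(W)$. It determines a nonzero class in each $\HF(G)$. Let $\mathfrak c(G)$ be the infimum of the $s$ such that this class comes from $\HF^{(-\infty,s)}(G)$. As usual, cf.\ \cite{Sch}, we have $\mathfrak c(G)\in\Sigma(G)$, and the energy estimate for continuation maps gives
\begin{equation}\label{eq:spectral}
\mathfrak c(G')\leq\mathfrak c(G)+\int_0^1\max(G_t-G'_t)\,dt
\end{equation}
whenever the slope of $G'$ is at least that of $G$.

Let $0<\eps<1$. The function $\rho_F$ does not depend on $H|_W$, so we may take $H=h(r)$, where $h$ is convex, constant near $0$, and $h(r)=r$ for $r\geq\eps$. Put
$$
\sigma(\tau):=\mathfrak c(\tau\varrho H+F),\qquad\tau\in[a,b]\setminus\Spec(V,\alpha).
$$
This function is nonincreasing by \eqref{eq:spectral}. The orbits of $\tau\varrho H$ have action $\tau(rh'(r)-h(r))\in[-\tau\eps,0]$. So \eqref{eq:spectral} gives $\sigma(a)\leq-\int\min F_t\,dt$ and $\sigma(b)\geq-b\eps-\int\max F_t\,dt$, and hence
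\begin{equation}\label{eq:drop}
\sigma(a)-\sigma(b)\leq\|F\|+b\eps.
\end{equation}

Fix $\tau\in(a,b)\setminus\Spec(V,\alpha)$ and numbers $1<\rho_0<\rho_1<\rho_F(\tau)$. Choose a smooth function $\widetilde H\geq\rho_0$ on $\WW$ which equals $H$ on $\{H\geq\rho_1\}$. For small $\delta>0$ and $\vartheta\in[0,1]$ consider
$$
G_\vartheta:=\varrho\,\big(\tau H+\delta(1-\vartheta)H+\delta\vartheta\widetilde H\big)+F.
$$
The map $\phi_F\circ\varphi_H^\tau$ has no fixed point in the compact set $\{H\leq\rho_1\}$. For small $\delta$ the same is true of the time one map of every $G_\vartheta$. Thus every orbit of $G_\vartheta$ starts in $\{H>\rho_1\}$, and it stays there for $t\leq\frac12$. Consequently the orbits and their actions do not depend on $\vartheta$. The continuous function $\vartheta\mapsto\mathfrak c(G_\vartheta)$ takes values in a fixed set of measure zero, so it is constant. By \eqref{eq:spectral},
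$$
\sigma(\tau+\delta)=\mathfrak c(G_0)=\mathfrak c(G_1)\leq\sigma(\tau)-\delta\rho_0.
$$

Therefore $\sigma'(\tau)\leq-\rho_F(\tau)$ wherever the derivative exists. The function $\sigma$ is monotone and is defined off a closed null set. Lebesgue's theorem on monotone functions and \eqref{eq:drop} yield
$$
\int_a^b\rho_F(\tau)\,d\tau\leq-\int_a^b\sigma'(\tau)\,d\tau\leq\sigma(a)-\sigma(b)\leq\|F\|+b\eps.
$$
Letting $\eps\to0$ proves the first assertion.

If $[a,b]\subset J\subset(0,\infty)$, then $\SH^{(-\infty,a)}(W)\to\SH^{(-\infty,b)}(W)$ is an isomorphism. So the last assertion follows, by exhausting $J$, from the fact that $\SH^{(-\infty,a)}(W)\neq0$. This is a known consequence of the Smith inequality, cf.\ \cite{CGG}, and it can also be seen as follows. For small $s>0$ we have $\SH^{S^1,(-\infty,s)}(W)\cong\Ho_*(W,V)\otimes\Ho_*(\C P^\infty)$. The group $\SH^{S^1,(s,a)}(W)$ is finite dimensional over $\Q$, by the argument of Lemma \ref{lem:finite} applied to a nondegenerate perturbation of $\alpha$. So $D$ has index $b(W)$ on $\SH^{S^1,(-\infty,a)}(W)$, and the Gysin triangle gives $\dim\SH^{(-\infty,a)}(W)\geq b(W)$.\hfill$\square$

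\end{document}
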